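\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\operatorname{fp}\!\int}

\title[Differential Transcendence for Almost All Consecutive Patterns]{Differential Transcendence for Almost All Consecutive Patterns Using Cluster Poset Asymptotics}
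\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\pi \in \mathfrak{S}_m$, let $F_\pi(u,z)$ be the exponential generating function that counts permutations by their number of occurrences of $\pi$ as a consecutive pattern. Since the work of Elizalde and Noy in 2003, differential equations for $F_\pi$ have been found for many families of patterns. We prove that for almost every pattern there is no such equation, linear or not. Precisely, if $a<b$ are the two end entries of $\pi$ and $b-a$ divides none of $a-1$, $m-b$, and $m-1$, then $F_\pi(u,z)$ satisfies no algebraic differential equation in $z$. If $\pi$ is also non-overlapping, the same holds for the generating function $F_\pi(0,z)$ of permutations avoiding $\pi$; this covers more than $36\%$ of all long patterns. We also determine all non-overlapping patterns for which $1/F_\pi(0,z)$ is D-finite. Our approach extends the asymptotics of Lee and Sah for linear extensions of cluster posets to all orders, and shows that the resulting series diverges at a rate given by a transcendental value of the beta function.
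\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The basic problem about a permutation pattern is to count the permutations that avoid it, or that contain it a given number of times. For consecutive patterns, whose systematic study was begun by Elizalde and Noy in 2003 \cite{EN03}, a solution has usually meant a differential equation for the generating function. In this paper we show that solutions of this kind almost never exist. General background can be found in Elizalde's survey \cite{survey}.

An \emph{occurrence} of $\pi\in\mathfrak{S}_m$ in a permutation $\sigma$ is a block of $m$ adjacent entries of $\sigma$ in the same relative order as $\pi$. Writing $\operatorname{occ}_\pi(\sigma)$ for the number of occurrences, let
\[F_\pi(u,z)=\sum_{n\ge0}\sum_{\sigma\in\mathfrak{S}_n}u^{\operatorname{occ}_\pi(\sigma)}\frac{z^n}{n!}.\]
Thus $F_\pi(0,z)$ counts the permutations avoiding $\pi$. The series $F_\pi(0,z)$ and $F_\pi(u,z)$ are the invariants that define c-Wilf equivalence and strong c-Wilf equivalence. The pattern $\pi$ is \emph{non-overlapping} if two distinct occurrences of it can share at most one entry. B\'ona \cite{bona} proved that the proportion of such patterns in $\mathfrak{S}_m$ tends to $0.36409\ldots$.

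A series $f$ in $z$ is \emph{D-algebraic} if $z,f,\partial_zf,\ldots,\partial_z^kf$ satisfy a nonzero polynomial relation for some $k$, and \emph{D-transcendental} otherwise. It is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. When $f$ also depends on $u$, the coefficients of these equations may be polynomials in $u$. A series is D-algebraic exactly when it and its derivatives generate a field of finite transcendence degree, so this property is preserved by field operations.

Elizalde and Noy \cite{EN03,EN12} showed that $1/F_\pi$ is D-finite for monotone patterns, for non-overlapping patterns beginning with $1$, and for several other families. Related equations were obtained by Dotsenko and Khoroshkin \cite{DK} and by Khoroshkin and Shapiro \cite{KS}. The negative results in the literature concern special patterns. In 2012, Elizalde and Noy \cite{EN12} conjectured that $1/F_{1423}(0,z)$ is not D-finite, and Beaton, Conway, and Guttmann \cite{BCG} obtained non-D-finiteness for a family containing this pattern by solving a functional equation. They also searched without success for linear and algebraic differential equations for the unsolved patterns of lengths $4$ and $5$. For classical patterns, Garrabrant and Pak \cite{GP} constructed a finite set whose avoiders have a generating function that is not D-finite.

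Our criteria involve only the length and the two end entries of the pattern. For $1\le a<b\le m$, call the triple $(m,a,b)$
\begin{itemize}
\item \emph{degenerate} if $a=1$, $b=m$, or $b=a+1$;
\item \emph{non-resonant} if $b-a$ divides none of $a-1$, $m-b$, and $m-1$.
\end{itemize}
No triple is both. We use the same words for a pattern $\pi\in\mathfrak{S}_m$ with $\{\pi_1,\pi_m\}=\{a,b\}$.

\begin{theorem}\label{thm:trans}
If $\pi$ is non-resonant, then $F_\pi(u,z)$ is D-transcendental. If $\pi$ is also non-overlapping, then $F_\pi(u_0,z)$ is D-transcendental for every complex number $u_0\ne1$, and in particular for $u_0=0$.
\end{theorem}

For example, the exponential generating function of the permutations avoiding $234165$ satisfies no algebraic differential equation. The divisibility conditions rarely fail, which gives the following.

\begin{corollary}\label{cor:almost}
The proportion of $\pi\in\mathfrak{S}_m$ for which $F_\pi(u,z)$ is D-algebraic is at most $m^{-1+o(1)}$. For all large $m$, the proportion for which $F_\pi(0,z)$ is D-transcendental exceeds $0.364$.
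\end{corollary}

For linear equations and non-overlapping patterns we obtain a complete classification.

\begin{theorem}\label{thm:finite}
If $\pi$ is non-overlapping, then $1/F_\pi(0,z)$ is D-finite if and only if $\pi$ is degenerate. For an arbitrary pattern $\pi$, if $1/F_\pi(u,z)$ is D-finite, then $\pi$ is degenerate.
\end{theorem}

The cluster method of Goulden and Jackson \cite{GJ} reduces both theorems to statements about the cluster posets of Elizalde and Noy \cite{EN12}. We need only the posets that describe occurrences overlapping in single entries. As usual, $e(P)$ is the number of linear extensions of $P$.

\begin{definition}[cf.\ \cite{DE,LS}]
The poset $P_n^{m,a,b}$ is obtained from $n$ chains $A_{i,1}<\cdots<A_{i,m}$, for $1\le i\le n$, by identifying $A_{i,b}$ with $A_{i+1,a}$ for each $i<n$. Put
\[G(\lambda)=\sum_{n\ge1}g_n\lambda^n,\qquad g_n=\frac{\big((a-1)!\,(m-b)!\big)^n\,e(P_n^{m,a,b})}{((m-1)n+1)!}.\]
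\end{definition}

\begin{theorem}\label{thm:main}
Fix integers $1\le a<b\le m$.
\begin{enumerate}
\item[(a)] The series $G$ is D-finite if and only if $(m,a,b)$ is degenerate.
\item[(b)] If $(m,a,b)$ is non-resonant, then $G$ is D-transcendental.
\end{enumerate}
\end{theorem}

Our starting point is the estimate with which Lee and Sah \cite{LS} classified non-overlapping patterns up to c-Wilf equivalence. In the present notation it reads
\begin{equation}\label{eq:LS}
g_n=n^{O(1)}\frac{T^{(b-a)n}}{((b-a)n)!},\qquad T=\Beta\left(1+\frac{a-1}{b-a},\,1+\frac{m-b}{b-a}\right),
\end{equation}
where $\Beta$ is the beta function. Schneider \cite{schneider} proved in 1941 that $\Beta(p,p')$ is transcendental whenever $p,p'\in\QQ$ and none of $p$, $p'$, $p+p'$ is an integer. Hence $T$ is transcendental for non-resonant triples.

A transcendental growth constant is enough to exclude linear equations, but nonlinear equations require more. We expand $\log G(\lambda)$ to all orders as $\lambda\to+\infty$ and extract from the expansion a power series with \emph{rational} coefficients. We then show that this series diverges factorially, with $T$ reappearing in the rate of divergence. A D-algebraic series with rational coefficients cannot behave in this way.

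\begin{remark}
A simple model for the argument is Stirling's series, whose coefficients are rational and whose rate of divergence involves the circumference of the unit circle. Applied to that series, Lemma~\ref{lem:algebraic} below recovers H\"older's theorem that the gamma function is D-transcendental.
\end{remark}

In Section~\ref{sec:ode}, we express $G$ through a differential equation in an auxiliary variable, with $\lambda$ as a parameter. In Section~\ref{sec:formal}, we construct formal solutions of this equation, and in Section~\ref{sec:expansion} we use them to expand $\log G$. In Section~\ref{sec:growth}, we find the exact rate of divergence. In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main}, and in Section~\ref{sec:apps} we deduce the results on patterns. Section~\ref{sec:further} describes the cases that remain open. No pattern appears in Sections~\ref{sec:ode}--\ref{sec:proof}, and there $\pi$ denotes the usual constant.

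\section{From Cluster Posets to a Differential Equation}\label{sec:ode}

Throughout the paper we write
\[d=b-a,\qquad \alpha=a-1,\qquad\beta=m-b,\qquad q(x)=x^\alpha(1-x)^\beta.\]
Since $d+\alpha+\beta=m-1$, non-resonance means that $d$ divides none of $\alpha$, $\beta$, $\alpha+\beta$. It forces $d\ge3$.

The ratio $e(P)/|P|!$ is the volume of the set of order-preserving maps $P\to[0,1]$. As in \cite[Section~3]{LS}, we fix the values $x_0<\cdots<x_n$ at $A_{1,a},A_{1,b},A_{2,b},\ldots,A_{n,b}$ and integrate out the others. This gives
\begin{equation}\label{eq:gn}
g_n=\int\displaylimits_{0<x_0<\cdots<x_n<1}\prod_{i=1}^nx_{i-1}^\alpha\,\frac{(x_i-x_{i-1})^{d-1}}{(d-1)!}\,(1-x_i)^\beta\,d\mathbf{x}.
\end{equation}
Hence $g_n$ is symmetric in $\alpha$ and $\beta$, and $0<g_n\le1/(dn+1)!$. If $I$ denotes integration from $0$, then $g_n=\int_0^1(1-x)^\beta(I^dq)^{n-1}I^dx^\alpha\,dx$. Summing over $n$ yields
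\begin{equation}\label{eq:ode}
G(\lambda)=\int_0^1(1-x)^\beta y(x)\,dx,\qquad\text{where}\quad y^{(d)}=\lambda(qy+x^\alpha),\quad y(0)=\cdots=y^{(d-1)}(0)=0.
\end{equation}

We first dispose of the degenerate triples. The case $\alpha\beta=0$ is known \cite{DK,EN12}, and the integral formula for $d=1$ appears, coefficient by coefficient, in \cite{BKS}.

\begin{lemma}\label{lem:degenerate}
If $\alpha=0$, $\beta=0$, or $d=1$, then $G$ is D-finite.
\end{lemma}
\begin{proof}
If $\beta=0$, then
\begin{equation}\label{eq:monomial}
(I^dq)^{n-1}I^dx^\alpha=x^{n(d+\alpha)}\prod_{i=1}^n\frac{(i(d+\alpha)-d)!}{(i(d+\alpha))!},
\end{equation}
so $g_{n+1}/g_n$ is a rational function of $n$. The case $\alpha=0$ is symmetric. If $d=1$, solving \eqref{eq:ode} gives
\[G(\lambda)=\lambda\int_0^1\!\!\int_0^1x^{\alpha+1}(1-x)^\beta\xi^\alpha\exp\Big(\lambda\int_{\xi x}^xq\Big)\,d\xi\,dx.\]
The integrand is a polynomial times the exponential of a polynomial. It is therefore holonomic, and so is its integral over the square \cite{zeilberger}.
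\end{proof}

From here to the end of Section~\ref{sec:growth}, assume that $d\ge2$ and $\alpha,\beta\ge1$. Let $\wt y$ solve
\[(-1)^d\wt y^{(d)}=\lambda(q\wt y+(1-x)^\beta),\qquad \wt y(1)=\cdots=\wt y^{(d-1)}(1)=0.\]
It is the \emph{mirror image} of $y$, obtained by exchanging $\alpha$ with $\beta$ and $x$ with $1-x$. The function
\[W=\sum_{k=0}^{d-1}(-1)^ky^{(d-1-k)}\wt y^{(k)}\]
vanishes at $1$ and has derivative $\lambda(x^\alpha\wt y-(1-x)^\beta y)$. For $\lambda>0$, both $y$ and $\wt y$ are nonnegative, $y$ is increasing, and $\wt y$ is decreasing. Therefore
\begin{equation}\label{eq:bracket}
\lambda G=W(\tfrac12)+\lambda\int_0^{1/2}(1-x)^\beta y\,dx+\lambda\int_{1/2}^1x^\alpha\wt y\,dx=W(\tfrac12)+O\big(\lambda y(\tfrac12)+\lambda\wt y(\tfrac12)\big).
\end{equation}

\section{Formal Solutions}\label{sec:formal}

In this section we set up the classical WKB expansion (see \cite{wasow}) in a form suited to \eqref{eq:ode}. Let $\mu=\lambda^{1/d}$ and $\zeta=e^{2\pi\ii/d}$. On the plane cut along $(-\infty,0]$ and $[1,\infty)$, define
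\[w=x^{\alpha/d}(1-x)^{\beta/d},\qquad t=\int_0^xw\,dx,\qquad h=\frac1{w^2}\frac{dw}{dx}.\]
Then $t(1)=T$, and $x\mapsto t/T$ is the substitution used in \cite{LS}. A prime or the symbol $\partial$ will denote $d/dt=w^{-1}d/dx$, so that $h=w'/w$. The notation $y^{(k)}$ still refers to derivatives in $x$.

For $0\le k<d$ and $j\in\ZZ/d\ZZ$, put
\begin{equation}\label{eq:Z}
Y_k=w^{(d-1)/2-k}\mu^{-k}y^{(k)},\qquad Z_j=\frac1d\sum_{k=0}^{d-1}\zeta^{-jk}Y_k.
\end{equation}
By \eqref{eq:ode} we have $Y_k'=\mu Y_{k+1}+(\frac{d-1}2-k)hY_k$, where $Y_d=Y_0+w^{(d-1)/2}(1-x)^{-\beta}$. Hence
\begin{equation}\label{eq:system}
Z'=(\mu D+hM)Z+\frac\mu d\,w^{(d-1)/2}(1-x)^{-\beta}\,(\zeta^j)_j,
\end{equation}
where $D=\operatorname{diag}(\zeta^j)$ and $M$ is the circulant matrix with $M_{jj}=0$ and $M_{jl}=1/(1-\zeta^{l-j})$ for $l\ne j$. By construction, $(\zeta^{-jk})_j$ is an eigenvector of $M$ with eigenvalue $\frac{d-1}2-k$. Also $M^{\mathsf T}=-D^{-1}MD$.

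With $j$ now ranging over the nonzero residues, let $\Delta=\operatorname{diag}(1-\zeta^j)$ and $c_j=1/(1-\zeta^j)$, and let $M_\circ$ be $M$ with row and column $0$ deleted. Dot products are bilinear. If the last term of \eqref{eq:system} is dropped, the ratios $r=(Z_j/Z_0)_{j\ne0}$ satisfy
\begin{equation}\label{eq:riccati}
r'=\Phi(r):=-\mu\Delta r+h\big(\bar c+M_\circ r-(c\cdot r)r\big),
\end{equation}
and $Z_0'/Z_0=\mu+h\,c\cdot r$. From now on $r=\sum_{k\ge1}r_k\mu^{-k}$ is the formal solution of \eqref{eq:riccati}, given by
\begin{equation}\label{eq:rec}
\Delta r_1=h\bar c,\qquad \Delta r_{k+1}=-r_k'+hM_\circ r_k-h\sum_{i=1}^{k-1}(c\cdot r_i)r_{k-i}.
\end{equation}
We write $r_{k,j}$ for the entries of $r_k$, and we set
\[s(\mu)=h\,c\cdot r=\sum_{n\ge1}s_n\mu^{-n},\qquad \rho(\mu)=(\rho_0,\ldots,\rho_{d-1})=(1,r).\]
Thus $\rho'=(\mu D+hM-\mu-s)\rho$. Since $\operatorname{Re}c_j=\frac12$, the first coefficient is $s_1=\frac12h^2\sum_j|c_j|^2$.

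Let $\mathcal M_k$ be the $\QQ(\zeta)$-span of the functions $w^{-k}x^{-i}(1-x)^{i-k}$ with $0\le i\le k$. We have $h\in\mathcal M_1$, $\mathcal M_k\mathcal M_l\subseteq\mathcal M_{k+l}$, and $\partial\mathcal M_k\subseteq\mathcal M_{k+1}$. So $r_{k,j}\in\mathcal M_k$ and $s_n\in\mathcal M_{n+1}$. An automorphism of $\QQ(\zeta)$ only permutes the indices $j$ in \eqref{eq:rec}, and therefore fixes $s_n$. It follows that
\begin{equation}\label{eq:span}
s_nw\in\operatorname{span}_\QQ\big\{x^{-n\alpha/d-i}(1-x)^{-n\beta/d-(n+1-i)}:0\le i\le n+1\big\}.
\end{equation}

The next lemma is valid with any smooth function of $t$ in place of $h$.

\begin{lemma}\label{lem:sym}
For $l\in\ZZ/d\ZZ$ let $p_l=\sum_{j=0}^{d-1}\zeta^{-j}\rho_j(-\mu)\rho_{j-l}(\zeta^l\mu)$, and for $j\ne0$ let $v_j=\zeta^{-j}\rho_j(-\mu)/p_0$. Then $p_1=0$, $p_0=1+O(\mu^{-2})$, and $p_0'/p_0=-s(\mu)-s(-\mu)$. Moreover, the vector $v$ satisfies
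\begin{equation}\label{eq:adjoint}
v'=\mu\Delta v-hM_\circ^{\mathsf T}v+sv-h(1-r\cdot v)c.
\end{equation}
\end{lemma}
\begin{proof}
The vector $\wt\rho=D^{-1}\rho(-\mu)$ satisfies $\wt\rho\,'=(-\mu D-hM^{\mathsf T}+\mu-s(-\mu))\wt\rho$. Since $M$ is circulant, the derivative of the vector $(\rho_{j-l}(\zeta^l\mu))_j$ is obtained by applying $\mu D+hM-\zeta^l\mu-s(\zeta^l\mu)$ to it. Therefore
\[p_l'=\big((1-\zeta^l)\mu-s(-\mu)-s(\zeta^l\mu)\big)p_l.\]
For $l=0$ this is the stated formula. For $l=1$, comparing the highest powers of $\mu$ forces $p_1=0$. Finally, \eqref{eq:adjoint} follows from the equations for $\wt\rho$ and $p_0$, because $1-r\cdot v=1/p_0$.
\end{proof}

The functions in \eqref{eq:span} are generally not integrable at $0$ and $1$, so we use finite parts. We define $\fp_0^{1/2}$ by expanding in powers of $x$, replacing $x^{p-1}$ by $x^p/p$ (or by $\log x$ if $p=0$), and setting $x=\frac12$. We define $\fp_{1/2}^1$ by mirror symmetry and let $\fp_0^1$ be the sum of the two. By analytic continuation in the exponents,
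\begin{equation}\label{eq:fp}
\fp_0^1x^{p-1}(1-x)^{p'-1}\,dx=\Beta(p,p')\qquad(p,p'\notin\ZZ).
\end{equation}

\section{Expanding $\log G(\lambda)$}\label{sec:expansion}

In this section we prove the following all-orders counterpart of \eqref{eq:LS}.

\begin{proposition}\label{prop:expansion}
There are constants $S_n$, $E_n$ and formal power series $U_0$, $U_1$ such that, as $\lambda\to+\infty$,
\begin{equation}\label{eq:expansion}
\log G(\lambda)\sim T\mu+\sum_{n\ge1}S_n\mu^{-n}+\log\lambda\sum_{n\ge0}E_n\mu^{-n}+U_0\big(\lambda^{-1/(d+\alpha)}\big)+U_1\big(\lambda^{-1/(d+\beta)}\big).
\end{equation}
This expansion may be differentiated term by term any number of times. Furthermore:
\begin{enumerate}
\item[(i)] if $d$ divides neither $n\alpha$ nor $n\beta$, then $E_n=0$ and $S_n=\fp_0^1s_nw\,dx$;
\item[(ii)] if $d$ divides $\alpha$ or $\beta$, then $E_1\ne0$.
\end{enumerate}
\end{proposition}

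The formal solution breaks down at $x=0$ and $x=1$. The point of the proposition is that the effect of each endpoint is confined to a known set of exponents. We treat one endpoint at a time.

\begin{lemma}\label{lem:endpoint}
For $n\ge1$, let $e_n$ be the coefficient of $x^{-1}$ in the expansion of $s_nw$ at $0$. There are a constant $e_0$ and a formal power series $U$ such that at $x=\frac12$ the vector \eqref{eq:Z} satisfies $Z_j/Z_0\sim\rho_j(\mu)$ and
\[\log Z_0\sim\mu\,t(\tfrac12)+\sum_{n\ge1}\mu^{-n}\fp_0^{1/2}s_nw\,dx+\frac{\log\lambda}{d+\alpha}\sum_{n\ge0}e_n\mu^{-n}+U\big(\lambda^{-1/(d+\alpha)}\big).\]
\end{lemma}
\begin{proof}
Put $\eps=\lambda^{-1/(d+\alpha)}$, $x=\eps X$, and $\gamma=1+\alpha/d$. Then \eqref{eq:ode} becomes
\[\partial_X^dy=X^\alpha\big((1-\eps X)^\beta y+1\big),\]
so $y$ is an entire function of $(X,\eps)$. Let $w_\eps=X^{\alpha/d}(1-\eps X)^{\beta/d}$, so that $\mu\,dt=w_\eps\,dX$. The vector $\wh Z=\eps^{-\alpha(d-1)/(2d)}Z$ is given by \eqref{eq:Z} with $w_\eps^{(d-1)/2-k}\partial_X^ky$ in place of $Y_k$. Also, $\mu^{-k}r_k$ is $X^{-k\gamma}$ times a function of $\eps X$ holomorphic in the unit disc. All of these objects therefore make sense for complex $\eps$.

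Choose $\eta\in(0,\frac12)$ so small that $(1-x)^{\beta/d}$ and all $(1-\zeta^j)(1-x)^{\beta/d}$ with $j\ne0$ have positive real part on the compact star-shaped set $\mathcal K=\{|x|\le\eta\}\cup[0,\frac12]$. We consider large real $X$ with $\eps X\in\mathcal K$. All estimates below are uniform in such $X$ and $\eps$. By \eqref{eq:system},
\begin{equation}\label{eq:inner}
\partial_X\wh Z=\Big(w_\eps D+\frac{\partial_Xw_\eps}{w_\eps}M\Big)\wh Z+O(X^C),\qquad \frac{\partial_Xw_\eps}{w_\eps}=O(1/X),
\end{equation}
for some constant $C$, and the real parts of $w_\eps$ and $(1-\zeta^j)w_\eps$ are at least $2$.

\emph{Step 1: the entry $\wh Z_0$ dominates.} Let $\wh r=(\wh Z_j/\wh Z_0)_{j\ne0}$, and consider the conditions
\begin{equation}\label{eq:cone}
|\wh Z_0|>e^X,\qquad|\wh r_j|<1\quad(j\ne0).
\end{equation}
While they hold, \eqref{eq:inner} gives $\partial_X\log\wh Z_0=w_\eps+O(1/X)$ and $\partial_X\wh r_j=-(1-\zeta^j)w_\eps\wh r_j+O(1/X)$. So once they hold at a sufficiently large $X$, they persist as $X$ increases.

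When $\eps=0$, the function $y$ is the sum of the monomials \eqref{eq:monomial} in the variable $X$. All its derivatives are positive, so $|\wh r_j|<1$. The $n$th monomial is at least $\big((X^\gamma/(d+\alpha))^n/n!\big)^d$, and $\gamma>1$, so $\wh Z_0>e^X$ for large $X$. By continuity there are $X_0$ and $\eps_0>0$ such that \eqref{eq:cone} holds whenever $X\ge X_0$, $|\eps|\le\eps_0$, and $\eps X\in\mathcal K$.

\emph{Step 2: comparison with the formal solution.} Fix $K\ge2$. In the variable $X$, both $\wh r$ and $\sum_{k\le K}\mu^{-k}r_k$ are bounded and satisfy \eqref{eq:riccati} up to an error $O(X^{-K})$. The Euclidean norm $f$ of their difference thus obeys $\partial_Xf\le-f+O(X^{-K})$ for large $X$. Hence $f=O(X^{-K})$. Taking $X=1/(2\eps)$ proves that $Z_j/Z_0\sim\rho_j$.

Write $\mu^{-n}s_n\,dt=\sigma_n\,dX$. Then $\sigma_n$ is $X^{-n\gamma-1}$ times a holomorphic function of $\eps X$. Let $\Sigma_n$ be its termwise antiderivative in $X$, with $X^{-1}$ integrating to $\log X$. The function
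\[\Psi(X,\eps)=\log\wh Z_0-\int_0^Xw_\eps\,dX-\sum_{n\le K}\Sigma_n\]
is holomorphic in $\eps$. By \eqref{eq:inner} and the bound on $f$, it satisfies $\partial_X\Psi=O(X^{-K-1})$.

\emph{Step 3: expansion in $\eps$.} Let $X_i=2^i\max(X_0,\eta/\eps_0)$ for $i\ge1$. The function $\Psi(X_{i+1},\eps)-\Psi(X_i,\eps)$ is holomorphic and $O(2^{-iK})$ on the disc $|\eps|<\eta/X_{i+1}$. Its $k$th Taylor coefficient is therefore $O(2^{-i(K-k)})$, which is summable over $i$ for $k<K$. On the disc of half the radius, its terms of degree at least $K-1$ have sum $O(2^{-i}|\eps|^{K-1})$.

Given a small $\eps>0$, add these differences up to the last $X_i$ with $\eps X_i\le\eta/2$. Passing from that $X_i$ to $1/(2\eps)$ changes $\Psi$ by $O(\eps^K)$, and so does completing the sums over $i$ of the Taylor coefficients of degree less than $K-1$. Hence $\Psi(1/(2\eps),\eps)$ is a polynomial in $\eps$ plus $O(\eps^{K-1})$. At $X=1/(2\eps)$ we have
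\[\Sigma_n=\mu^{-n}\Big(\fp_0^{1/2}s_nw\,dx-e_n\log\eps\Big).\]
Since $K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Let $\wt Z$ be the mirror image of $Z$. Equivalently, it is given by \eqref{eq:Z} with $\wt y$ and $-\mu$ in place of $y$ and $\mu$. Substituting into the definition of $W$ gives $W=d\mu^{d-1}\sum_j\zeta^{-j}Z_j\wt Z_j$.

Mirroring changes the signs of $h$ and $\partial$, so it turns $\rho(\mu)$ into $\rho(-\mu)$ and $s(\mu)$ into $-s(-\mu)$. We apply Lemma~\ref{lem:endpoint} to both $Z$ and $\wt Z$. It shows that $W/(d\mu^{d-1}Z_0\wt Z_0)\sim p_0$ at $x=\frac12$, and that the error term in \eqref{eq:bracket} is exponentially smaller than $W(\frac12)$. This gives \eqref{eq:expansion}, with
\[\sum_{n\ge1}S_n\mu^{-n}=\fp_0^{1/2}s(\mu)w\,dx-\fp_{1/2}^1s(-\mu)w\,dx+\log p_0(\tfrac12)\]
and $E_n=e_n/(d+\alpha)+\wt e_n/(d+\beta)$ for $n\ge1$. Here $\wt e_n$ is $e_n$ with $\alpha$ and $\beta$ exchanged.

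In case (i) we have $e_n=\wt e_n=0$ by \eqref{eq:span}. By Lemma~\ref{lem:sym}, $-s(-\mu)=s(\mu)+(\log p_0)'$. The coefficient of $\mu^{-n}$ in $\log p_0$ lies in $\mathcal M_n$, so its expansion at $x=1$ has no constant term. The finite part over $[\frac12,1]$ of its derivative therefore cancels its value at $\frac12$. This proves (i).

For (ii), put $A=\alpha/d$ and $B=\beta/d$. The function $s_1w$ is a positive multiple of
\[x^{-A}(1-x)^{-B}\Big(\frac Ax-\frac B{1-x}\Big)^2.\]
The coefficient of $x^{-1}$ here is $0$ if $A\notin\ZZ$. If $A\in\ZZ$, the binomial theorem shows that it equals
\[-\frac{B(B+1)\cdots(B+A)}{(A-1)!}\Big(\frac1{A+1}+\frac1{B+1}\Big)<0.\]
The same applies to $\wt e_1$, so $E_1<0$ if $A$ or $B$ is an integer.

It remains to justify differentiation. Let $\theta=\lambda\,d/d\lambda$. Since $0<g_n\le1/n!$, splitting the series at $n=6\lambda$ gives $\theta^kG\le(6\lambda)^kG+O_k(1)$. Hence $\theta^k\log G=O_k(\lambda^k)$ for $k\ge1$. On unit intervals in $\log\lambda$, the first derivative of a function $f$ is $O(\sup|f|+(\sup|f|\sup|\theta^2f|)^{1/2})$. A remainder $O(\lambda^{-K})$ in \eqref{eq:expansion} therefore has derivative $O(\lambda^{1-K/2})$. Repeating this argument handles all derivatives.
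\end{proof}

\section{Estimating the Coefficients $S_n$}\label{sec:growth}

In this section we assume $d\ge3$ and determine how fast \eqref{eq:expansion} diverges.

\begin{proposition}\label{prop:growth}
Suppose that $(m,a,b)$ is non-resonant. For positive $n\equiv-1\pmod{2d}$, the number $S_n/T$ is rational. As $n\to\infty$ in this residue class,
\[S_n=(C+o(1))\frac{\Gamma(n)}{((1-\zeta)T)^n}\]
for a constant $C\ne0$.
\end{proposition}

We work in the variable $t$ and replace the finite part by an integral of $s_n$ along the line
\[L=\{t\in\CC:\operatorname{Re}t=T/2\},\]
oriented upward. This integral is smaller than its integrand by a factor of about $2^n$. To account for the cancellation, we will express it through the square of $r_k$, where $n=2k-1$. So we first need the leading behavior of $r_k$.

\subsection{A Family of Norms}
We adapt the norms used by Betz and Teufel \cite{BT} for two-level adiabatic systems. Let $\delta=|1-\zeta|$. For $t\in L$ let $\tau(t)=\frac12(T^2+(\operatorname{Im}t)^2)^{1/2}$, so that $\tau(t)\le|t|=|t-T|$. For $k\ge1$ and $f$ holomorphic near $L$, define
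\[|f|_{k,n}=\delta^k\sup_{t\in L}\frac{|\partial^nf(t)|\,\tau(t)^{n+k}}{\Gamma(n+k)},\qquad\|f\|_k=\sup_{n\ge0}|f|_{k,n}.\]
For vectors we take the maximum over the entries. For example, $\|t^{-k}\|_k=\|(t-T)^{-k}\|_k=\delta^k/\Gamma(k)$. Call $f$ \emph{$k$-negligible} if $\|f\|_k<\infty$ and $|f|_{k,n}\to0$ as $n\to\infty$.

We have
\begin{equation}\label{eq:norms}
\|\Delta^{-1}f'\|_{k+1}\le\|f\|_k,\qquad\|fg\|_{k+l}\le\Beta(k,l)\|f\|_k\|g\|_l.
\end{equation}
The first inequality holds because $|1-\zeta^j|\ge\delta$ for $j\neq0$. The second follows from Leibniz's rule and the identity $\sum_i\binom ni\Gamma(k+i)\Gamma(l+n-i)=\Beta(k,l)\Gamma(n+k+l)$. For fixed $i$, the $i$th term is a fraction $O(n^{-k})$ of this sum. So if $f$ is $k$-negligible and $\|g\|_l<\infty$, then $fg$ is $(k+l)$-negligible. Clearly $f'$ is then $(k+1)$-negligible.

For $i\le k/2$ we have $1/\Beta(i,k-i)=(k-1)\binom{k-2}{i-1}\ge(k-1)\binom{2i-2}{i-1}$. Hence
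\begin{equation}\label{eq:betasum}
\sum_{i=1}^{k-1}2^{\min(i,k-i)}\,\Beta(i,k-i)=O(1/k).
\end{equation}

\begin{lemma}\label{lem:h}
The inverse function $x(t)$ extends holomorphically to the plane cut along $(-\infty,0]$ and $[T,\infty)$. It preserves the upper and lower half-planes and tends to $\infty$ with $t$. Moreover,
\[h=\frac{\nu_0}t+\frac{\nu_1}{t-T}+h_*,\qquad\nu_0=\frac\alpha{d+\alpha},\quad\nu_1=\frac\beta{d+\beta},\]
where $h_*$ is $1$-negligible. The function $1/(t(t-T))$ is $2$-negligible.
\end{lemma}
\begin{proof}
By the Schwarz--Christoffel formula, $t$ maps the upper half-plane conformally onto the unbounded, possibly many-sheeted, polygon with side $[0,T]$ and angles $\pi(1+\alpha/d)$ and $\pi(1+\beta/d)$ at its ends. This polygon is the upper half-plane with a sector attached along each of $(-\infty,0)$ and $(T,\infty)$. Restricting the inverse map to the half-plane and reflecting in $(0,T)$ gives the extension. It tends to $\infty$ because $t$ is bounded on bounded sets.

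Near $x=0$, with $\gamma=1+\alpha/d$, we have $t=\gamma^{-1}x^\gamma(1+O(x))$ and $h=(\alpha/d)x^{-\gamma}(1+O(x))$. Similar formulas hold at $1$ and $\infty$. So for some $\vartheta\in(0,1)$, the function $h_*$ is $O(\min(\sigma^{\vartheta-1},\sigma^{-1}))$ at distance $\sigma$ from $\{0,T\}$.

For $t\in L$ with $|\operatorname{Im}t|\ge1$, we have $\tau(t)\le(1-2\eta)|t|$ for a fixed $\eta>0$. Cauchy's estimate on the circle of radius $(1-\eta)|t|$ shows that these $t$ contribute an exponentially small amount to $|h_*|_{1,n}$ and to $|1/(t(t-T))|_{2,n}$.

For $|\operatorname{Im}t|\le1$ and $n\ge1$, collapse Cauchy's integral onto the two cuts. This gives
\[\frac{|\partial^nh_*(t)|\,|t|^{n+1}}{n!}=O\left(\int_0^\infty\min(\sigma^{\vartheta-1},\sigma^{-1})\Big(1+\frac{\sigma^2}{|t|^2}\Big)^{-(n+1)/2}d\sigma\right),\]
which tends to $0$ uniformly. For the same $t$, partial fractions show that the $n$th derivative of $1/(t(t-T))$ is $O(n!\,|t|^{-n-1})$, which contributes $O(1/n)$.
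\end{proof}

\subsection{The Behavior of $r_k$}
The next lemma says that for large $k$ only the derivative term in \eqref{eq:rec} matters.

\begin{lemma}\label{lem:stable}
Define $r_k$ by \eqref{eq:rec} from any function $h$ with $\|h\|_1<\infty$. Then $\|r_k\|_k$ is bounded, and
\begin{equation}\label{eq:stable}
\big\|r_k-(-\Delta^{-1}\partial)^{k-l}r_l\big\|_k=O(1/l)\qquad\text{uniformly for }k\ge l\ge2.
\end{equation}
Moreover, writing $v=\sum_{k\ge1}v_k\mu^{-k}$ for the vector of Lemma~\ref{lem:sym}, the norms $\|\cdot\|_k$ of
\begin{equation}\label{eq:small}
r_{k,j}\quad(j\ne\pm1),\qquad r_{k,-1}+(-1)^k\zeta^{k-1}r_{k,1},\qquad v_{k,j}-(-1)^k\zeta^{-j}r_{k,j}
\end{equation}
tend to $0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $N_k=\|r_k\|_k$. Write \eqref{eq:rec} as $r_{k+1}=-\Delta^{-1}r_k'+h\Delta^{-1}M_\circ r_k+f_k$. By \eqref{eq:norms},
\[N_{k+1}\le(1+O(1/k))N_k+\|f_k\|_{k+1},\qquad\|f_k\|_{k+1}=O\Big(\frac1k\sum_{i=1}^{k-1}\Beta(i,k-i)N_iN_{k-i}\Big).\]
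Since $\Beta(i,k-i)\le1$, the $N_k$ are dominated by the coefficients of a series satisfying a quadratic equation. So they grow at most exponentially.

Suppose that $N_k=O((2Q)^k)$ with $Q\ge1$, and let $N_k^*=\max_{i\le k}N_iQ^{-i}$. Use the hypothesis on the factor of $N_iN_{k-i}$ with the smaller index. By \eqref{eq:betasum},
\begin{equation}\label{eq:nonlinear}
\|f_k\|_{k+1}=O(Q^kN_k^*/k^2).
\end{equation}
If $Q>1$, then $N_{k+1}Q^{-k-1}\le(Q^{-1}+O(1/k))N_k^*$, so $N_k=O(Q^k)$. By repeated halving we reach $N_k=O(2^k)$. We may therefore use \eqref{eq:nonlinear} with $Q=1$ and $N_k^*=\max_{i\le k}N_i$.

The diagonal of $M_\circ$ is zero and the diagonal entries of $\Delta$ are distinct, so there is a constant matrix $K$ with $K\Delta-\Delta K=M_\circ$. Put $r_k^\sharp=r_k+hKr_{k-1}$. Using the recurrence for both $r_k'$ and $r_{k-1}'$, we find that the terms containing $hr_k$ cancel, leaving
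\[r_{k+1}^\sharp+\Delta^{-1}\partial r_k^\sharp=f_k+\Delta^{-1}K\big(h'r_{k-1}+h^2M_\circ r_{k-1}+h\Delta f_{k-1}\big).\]
The right side has norm $O(N_k^*/k^2)$, since $\Beta(2,k-1)=O(k^{-2})$. Also $\|r_k^\sharp-r_k\|_k=O(N_k^*/k)$. Summing from $l$ to $k$ bounds the left side of \eqref{eq:stable} by $O(N_k^*/l)$. For a fixed large $l$ this gives $N_k^*\le N_l^*+\frac12N_k^*$. Hence $N_k$ is bounded and \eqref{eq:stable} holds.

The claim about $r_{k,j}$ for $j\ne\pm1$ follows from \eqref{eq:stable}, because $|1-\zeta^j|>\delta$. For the other two, call a series $\sum_{k\ge1}\varphi_k\mu^{-k}$ \emph{bounded} if $\|\varphi_k\|_k=O(1)$. By \eqref{eq:betasum}, the $k$th coefficient of a product of two bounded series has norm $O(1/k)$. In the identity $p_1=0$, every term is such a product except $\rho_{-1}(\zeta\mu)+\zeta^{-1}\rho_1(-\mu)$. This gives the second claim.

Finally, $p_0-1$ is bounded. The coefficients of $\varphi=1/p_0-1=-(p_0-1)(1+\varphi)$ thus satisfy $\|\varphi_k\|_k\le O(1)+O(1/k)\max_{i<k}\|\varphi_i\|_i$. So $\varphi$ is bounded, and the third claim follows from the definition of $v$.
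\end{proof}

We next treat a single pole. The proof passes to a Fuchsian system, as in \cite{BJL}, and uses the kind of monodromy argument familiar from hypergeometric equations \cite{BH}.

\begin{lemma}\label{lem:model}
Let $h=\nu/t$ with $0<\nu<1$. There is a constant $\kappa(\nu)\ne0$ such that
\[r_{k,1}=(\kappa(\nu)+o(1))\,\Gamma(k)(1-\zeta)^{-k}t^{-k}.\]
\end{lemma}
\begin{proof}
Here $r_k$ is a constant vector times $t^{-k}$. By \eqref{eq:stable}, the numbers $r_{k,1}t^k(1-\zeta)^k/\Gamma(k)$ form a Cauchy sequence. Suppose that the limit is $0$. Then $\|r_k\|_k\to0$ by \eqref{eq:small}.

Write $\exp(\int_\infty^ts\,dt)\,\rho=\sum_{k\ge0}z_k(\mu t)^{-k}$, with $z_k\in\CC^d$ and $z_0=(1,0,\ldots,0)$. The equation for $\rho$ gives
\begin{equation}\label{eq:zk}
(1-D)z_{k+1}=(k+\nu M)z_k.
\end{equation}
Row $0$ of this recurrence shows that $z_{k,0}=O(\max_{j\ne0}|z_{k,j}|/k)$. For $j\ne0$ we have $z_{k,j}=\sum_{i=0}^{k-1}z_{i,0}\,r_{k-i,j}t^{k-i}$. By induction and \eqref{eq:betasum}, the vectors $z_k\delta^k/\Gamma(k)$ are bounded. The same two relations then show that they tend to $0$.

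Consequently the series
\[\phi(\xi)=\sum_{k\ge0}\frac{z_k}{\Gamma(k+\frac12)}(1-\xi)^{k-1/2}\]
converges for $0<|1-\xi|<\delta$, and
\begin{equation}\label{eq:littleo}
\phi(\xi)=o(|\xi-\zeta|^{-1/2})\quad\text{as $\xi\to\zeta$ along the segment from $1$ to $\zeta$.}
\end{equation}
By \eqref{eq:zk}, $\phi$ solves
\begin{equation}\label{eq:fuchs}
(\xi-D)\frac{d\psi}{d\xi}=-\big(\tfrac12+\nu M\big)\psi.
\end{equation}
The finite singular points of this system are the powers of $\zeta$. The residue matrix at $1$ has rank one and trace $-\frac12$. So every solution near $1$ is a multiple of $\phi$ plus a solution holomorphic at $1$.

Let $P$ be the cyclic shift $(P\psi)_j=\psi_{j+1}$. It commutes with $M$, and $PD=\zeta DP$. Hence $P\psi(\zeta\xi)$ solves \eqref{eq:fuchs} whenever $\psi(\xi)$ does. Let $V$ be the space of solutions on the sector $-2\pi/d<\arg\xi<0$. An element of $V$ can be continued to the sector $0<\arg\xi<2\pi/d$ across either $(0,1)$ or $(1,\infty)$. Following these continuations by $\psi\mapsto P\psi(\zeta\,\cdot)$ gives two operators $H_0$ and $H_\infty$ on $V$.

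The difference $H_\infty-H_0$ kills every solution holomorphic at $1$. The two continuations of $\phi$ are proportional, so its image lies in $\CC H_0\phi$. By \eqref{eq:littleo}, $H_0\phi$ is holomorphic at $1$. Thus $H_\infty-H_0$ is nilpotent, and $H_0$ and $H_\infty$ have the same trace.

Evaluation at the regular point $\xi=0$ conjugates $H_0$ to $P$, so $\operatorname{tr}H_0=0$. Evaluating instead at a point tending to infinity gives
\[\operatorname{tr}H_\infty=\operatorname{tr}\Big(P\exp\Big(-\frac{2\pi\ii}d\big(\tfrac12+\nu M\big)\Big)\Big).\]
On the vector $(\zeta^{-jk})_j$, the matrices $P$ and $M$ act by $\zeta^{-k}$ and $\frac{d-1}2-k$. So this trace is a nonzero multiple of $\sum_{k=0}^{d-1}e^{2\pi\ii(\nu-1)k/d}$. The sum is nonzero because $\nu\notin\ZZ$, which is a contradiction.
\end{proof}

We return to the function $h$ of Section~\ref{sec:formal}. Let $r_k^0$ and $r_k^1$ be the solutions of \eqref{eq:rec} for $\nu_0/t$ and $\nu_1/(t-T)$, and put $\kappa_i=\kappa(\nu_i)$. Each $r_l$ is a polynomial in $h$ and its derivatives, homogeneous of weight $l$ when $\partial^ih$ has weight $i+1$. Substitute the decomposition of Lemma~\ref{lem:h}. Every term of $r_l-r_l^0-r_l^1$ then has a factor $\partial^ih_*$ or $1/(t(t-T))$, so this difference is $l$-negligible.

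Apply \eqref{eq:stable} to all three sequences, and let $k\to\infty$ and then $l\to\infty$. We obtain $\|r_k-r_k^0-r_k^1\|_k\to0$. With $\Lambda_k=\Gamma(k)(\delta\tau)^{-k}$, Lemma~\ref{lem:model} now gives
\begin{equation}\label{eq:darboux}
r_{k,1}=\frac{\Gamma(k)}{(1-\zeta)^k}\Big(\frac{\kappa_0}{t^k}+\frac{\kappa_1}{(t-T)^k}\Big)+o(\Lambda_k)\qquad\text{uniformly on }L.
\end{equation}

\subsection{Halving the Order}
The following lemma is an instance of Wigner's $2n+1$ rule in perturbation theory \cite{wigner}.

\begin{lemma}\label{lem:wigner}
As $n\to\infty$ through odd integers,
\[\int_Ls_n\,dt=\big(4\pi\ii\,\kappa_0\kappa_1\zeta^{-1}(1-\zeta^n)+o(1)\big)\frac{\Gamma(n)}{((1-\zeta)T)^n}.\]
\end{lemma}
\begin{proof}
Let $n=2k-1$. For vector-valued series $f,g$ in $\mu^{-1}$ with no constant term, whose $i$th coefficients have finite norm $\|\cdot\|_i$, put
\[\mathcal S(f,g)=\int_L\big(h\,c\cdot f+g\cdot(\Phi(f)-f')\big)\,dt.\]
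Every coefficient of the integrand is $O(|t|^{-2})$, and integration by parts produces no boundary terms. By \eqref{eq:riccati}, $\mathcal S(r,v)=\int_Ls\,dt$. The first variation of $\mathcal S$ at $(r,v)$ vanishes: in $g$ by \eqref{eq:riccati}, and in $f$ by \eqref{eq:adjoint}.

Let $r^<$ and $v^<$ consist of the terms of $r$ and $v$ with index less than $k$. They differ from $r$ and $v$ by $O(\mu^{-k})$. The only term of $\mathcal S$ with a positive power of $\mu$ is $-\mu g\cdot\Delta f$, so
\[\mathcal S(r^<,v^<)=\int_Ls\,dt-\mu^{-n}\int_Lv_k\cdot\Delta r_k\,dt+O(\mu^{-n-1}).\]
On the left, only the cubic term contributes to the coefficient of $\mu^{-n}$. Therefore
\begin{equation}\label{eq:wigner}
\int_Ls_n\,dt=\int_Lv_k\cdot\Delta r_k\,dt-\sum_{\substack{i+j+l=n\\1\le i,j,l<k}}\int_Lh\,(c\cdot r_i)(v_j\cdot r_l)\,dt.
\end{equation}

For each $i$ there are at most $k$ pairs $(j,l)$ in this sum, and $\Gamma(j)\Gamma(l)\le\Gamma(k-1)\Gamma(k-i)$ by log-convexity. By \eqref{eq:betasum}, $\sum\Gamma(i)\Gamma(j)\Gamma(l)=O(\Gamma(k)^2/k)$. So the integrands in the sum total $O(\Lambda_k^2/k)$. By \eqref{eq:small},
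\[v_k\cdot\Delta r_k=(-1)^k\sum_{j=\pm1}(\zeta^{-j}-1)r_{k,j}^2+o(\Lambda_k^2)=(-1)^k(\zeta^{-1}-1)(1-\zeta^n)r_{k,1}^2+o(\Lambda_k^2).\]

Now insert \eqref{eq:darboux}. The functions $t^{-2k}$ and $(t-T)^{-2k}$ have integral $0$ over $L$. For the other terms, let
\[J_k=\int_{-\infty}^\infty\Big(\frac{T^2}4+\sigma^2\Big)^{-k}d\sigma=\frac{2\pi\,\Gamma(n)}{\Gamma(k)^2\,T^n}.\]
Then $\int_L(t(t-T))^{-k}\,dt=(-1)^k\ii J_k$ and $\int_L\Lambda_k^2\,|dt|=2\Gamma(k)^2\delta^{-2k}J_k$. Substituting these into \eqref{eq:wigner} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $n\equiv-1\pmod{2d}$. By \eqref{eq:span}, $s_nw$ is a rational combination of functions $x^{p-1}(1-x)^{p'-1}$ with $p\equiv\alpha/d$ and $p'\equiv\beta/d\pmod1$ and with $p+p'<1$. By non-resonance, none of $p$, $p'$, $p+p'$ is an integer, and $\Beta(p,p')\in\QQ T$. Proposition~\ref{prop:expansion}(i) and \eqref{eq:fp} give $S_n\in\QQ T$.

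By Lemma~\ref{lem:h}, the curve $x(L)$ comes from infinity in the lower half-plane, crosses $(0,1)$, and leaves to infinity in the upper half-plane. We have
\[\int_{x(L)}x^{p-1}(1-x)^{p'-1}\,dx=2\ii\sin(\pi p)\,\Beta(p,1-p-p')=\frac{2\ii\sin(\pi p)\sin(\pi p')}{\sin(\pi(p+p'))}\,\Beta(p,p').\]
Indeed, the first equality follows for $p>0$ by collapsing the curve onto $(-\infty,0]$, and in general by analytic continuation. The second is the reflection formula. The trigonometric factor is nonzero and depends only on $p$ and $p'$ modulo $1$. So $S_n$ is a fixed nonzero multiple of $\int_Ls_n\,dt$. Since $\zeta^n=\zeta^{-1}\ne1$ and $\kappa_0\kappa_1\ne0$, Lemma~\ref{lem:wigner} completes the proof.
\end{proof}

\section{Ruling Out Differential Equations}\label{sec:proof}

We need one fact about divergent D-algebraic series. Its proof uses the principle, found for instance in Bender's work \cite{bender}, that late coefficients of a polynomial in a rapidly divergent series depend almost linearly on the late coefficients of that series.

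\begin{lemma}\label{lem:algebraic}
Let $f=\sum_kf_kx^k\in\QQ[[x]]$, and suppose that $f_k=(C+o(1))k^\gamma(k!)^\sigma A^k$, where $C,A\ne0$, $\gamma\in\mathbb{R}$, and $\sigma$ is a positive integer. If $f$ is D-algebraic, then $A$ is algebraic.
\end{lemma}
\begin{proof}
Let $\theta=x\,d/dx$. Choose a nonzero relation $P(x,f,\theta f,\ldots,\theta^lf)=0$ with rational coefficients, of least total degree in the variables other than $x$. Rational coefficients are possible because the relation amounts to a system of rational linear equations for the coefficients of $P$. Let $\sum_jp_{ij}x^j$ be the partial derivative of $P$ with respect to $\theta^if$, evaluated at $f$. By minimality, some $p_{ij}$ is nonzero.

Put $b_k=(k!)^\sigma|A|^k$, so that $b_jb_{k-j}=\binom kj^{-\sigma}b_k$. In particular $|p_{ij}|\le(j+2)^{O(1)}b_j$. Let $f^<$ consist of the terms of $f$ of degree at most $k/2$. Expanding $P$ about $f^<$ and extracting the coefficient of $x^k$ gives
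\[\sum_{i=0}^l\sum_{j<k/2}p_{ij}(k-j)^if_{k-j}=-[x^k]P(x,f^<,\ldots,\theta^lf^<).\]
The right side is a combination of $k^{O(1)}$ products of coefficients of $f$, with multipliers of size $k^{O(1)}$. In each product the indices are at most $k/2$ and have sum $k-O(1)$. They can be split into two groups, each with sum at least $k/4-O(1)$. So the right side is exponentially smaller than $f_k$.

Divide by $f_k$. For fixed $(i,j)$, the term on the left is $p_{ij}(A^{-j}+o(1))k^{i-\sigma j}$. The terms with $j\ge J$ have total $O_J(k^{C'-J})$, where $C'$ does not depend on $J$. Hence the terms that maximize $i-\sigma j$ subject to $p_{ij}\ne0$ must cancel, which says that $\sum p_{ij}A^{-j}=0$ over these pairs. There are finitely many of them and their values of $j$ are distinct. So $A$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degenerate} we may assume that $d\ge2$ and $\alpha,\beta\ge1$. Let $N=d(d+\alpha)(d+\beta)$. The right side of \eqref{eq:expansion} is an element $\wh S$ of the ring $\CC((\lambda^{-1/N}))[\log\lambda]$, on which $\theta=\lambda\,d/d\lambda$ acts as a derivation. By Proposition~\ref{prop:expansion}, every polynomial relation among $\lambda$, $\log G$, and its derivatives also holds for $\wh S$.

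(a) Suppose that $G$ is D-finite. Its coefficients are rational, so $\sum_{i=0}^lP_i(\lambda)\theta^iG=0$ with $P_i\in\QQ[\lambda]$ and $P_l\ne0$. The quotient $\theta^iG/G$ equals $(\theta\log G)^i$ plus a polynomial of degree less than $i$ in the derivatives of $\log G$. Divide the equation by $G$ and replace $\log G$ by $\wh S$.

Let $E=\sum_nE_n\mu^{-n}$. The coefficient of $(\log\lambda)^l$ in the resulting identity is $P_l\,(\theta E)^l$, so $\theta E=0$. By Proposition~\ref{prop:expansion}(ii), $d$ divides neither $\alpha$ nor $\beta$. Now $\theta\wh S$ is a Puiseux series with leading term $T\mu/d$. The leading term of each nonzero summand is therefore a nonzero rational multiple of $T^i\lambda^{\deg P_i+i/d}$. Those with the largest exponent must cancel, so $T$ is algebraic.

However, $T=\Beta(1+\alpha/d,1+\beta/d)$ is transcendental. If $d\nmid\alpha+\beta$, this is Schneider's theorem. If $d\mid\alpha+\beta$, the reflection formula shows that $T$ is a nonzero algebraic multiple of $\pi$. This contradiction proves (a).

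(b) Suppose that $(m,a,b)$ is non-resonant and that $G$ is D-algebraic. Then $\log G$ and $\wh S$ are D-algebraic. For each $\omega$ with $\omega^{2N}=1$, the automorphism that sends $\lambda^{1/N}$ to $\omega\lambda^{1/N}$ and fixes $\log\lambda$ commutes with $\theta$. So it preserves D-algebraicity. The part of $\wh S$ in which the exponent of $\lambda$ lies in $\frac1d+2\ZZ$ is a linear combination of the images of $\wh S$ under these automorphisms. It is therefore D-algebraic.

Since $d$ divides neither $d+\alpha$ nor $d+\beta$, the series $U_0$ and $U_1$ contribute nothing to this part. By Proposition~\ref{prop:expansion}(i), neither do the logarithmic terms. The part thus equals $T\mu f(\lambda^{-2})$, where
\[f(x)=1+\sum_{k\ge1}\frac{S_{2dk-1}}T\,x^k.\]
Hence $f$ is D-algebraic. By Proposition~\ref{prop:growth} and Stirling's formula, $f$ satisfies the hypotheses of Lemma~\ref{lem:algebraic} with $\sigma=2d$ and $A=\big(2d/((1-\zeta)T)\big)^{2d}$. So $T$ is algebraic, contradicting Schneider's theorem.
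\end{proof}

\section{Applications to Consecutive Patterns}\label{sec:apps}

Let $\pi\in\mathfrak{S}_m$. Reversal does not change $F_\pi$, so we may assume that $\pi_1=a<b=\pi_m$. We use the cluster method \cite{GJ,EN12} in the form given in \cite[Section~2]{DE}. It states that
\begin{equation}\label{eq:cluster}
\frac1{F_\pi(u,z)}=1-z-R_\pi(u-1,z),\qquad R_\pi(\xi,z)=\sum_{n\ge1}\sum_{N\ge n}r^\pi_{N,n}\,\xi^n\frac{z^N}{N!}.
\end{equation}
Here $r^\pi_{N,n}$ counts permutations of length $N$ together with $n$ marked occurrences of $\pi$ that cover the permutation, each overlapping the next. This number is $0$ if $N>(m-1)n+1$, and it is $e(P_n^{m,a,b})$ if $N=(m-1)n+1$. If $\pi$ is non-overlapping, it is also $0$ for smaller $N$.

\begin{proof}[Proof of Theorems~\ref{thm:trans} and~\ref{thm:finite}]
If $\pi$ is non-overlapping, then \eqref{eq:cluster} becomes
\[\frac1{F_\pi(u_0,z)}=1-z-z\,G\Big(\frac{(u_0-1)z^{m-1}}{\alpha!\,\beta!}\Big).\]
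Both D-finiteness and D-algebraicity are preserved by algebraic changes of variable. So for $u_0\ne1$, the series $1/F_\pi(u_0,z)$ has either property exactly when $G$ does. The statements about non-overlapping patterns now follow from Theorem~\ref{thm:main}.

For arbitrary $\pi$, we remove the longer overlaps by rescaling. Let
\[H(\eta,z)=\eta\,R_\pi(\alpha!\,\beta!\,\eta^{m-1},z/\eta)=\sum_{n,N}r^\pi_{N,n}(\alpha!\,\beta!)^n\,\eta^{(m-1)n+1-N}\frac{z^N}{N!}.\]
This series lies in $\QQ[\eta][[z]]$, and $H(0,z)=zG(z^{m-1})$. Suppose that $F_\pi(u,z)$ is D-algebraic. Then $H$ satisfies a nonzero algebraic differential equation in $z$ with coefficients in $\CC[\eta,\eta^{-1},z]$. Multiply it by the power of $\eta$ that makes the coefficients polynomials not all divisible by $\eta$, and set $\eta=0$. The result is a nonzero equation for $zG(z^{m-1})$, so $G$ is D-algebraic.

If $1/F_\pi(u,z)$ is D-finite, the same procedure applied to a linear equation shows that $G$ is D-finite. In both cases Theorem~\ref{thm:main} finishes the proof.
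\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
For a uniformly random $\pi\in\mathfrak{S}_m$, the pair $a<b$ is uniform among $\binom m2$ possibilities. For each $d$, there are $O(m/d)$ pairs with $b-a=d$ for which $d$ divides $a-1$ or $m-b$. Each of the $m^{o(1)}$ divisors of $m-1$ accounts for fewer than $m$ further pairs. So $\pi$ is non-resonant with probability $1-m^{-1+o(1)}$. Both claims follow from Theorem~\ref{thm:trans}, the second in combination with B\'ona's theorem.
\end{proof}

\section{Further Remarks}\label{sec:further}

\subsection{Specializing $u$}
Let $\pi$ be any non-resonant pattern. Then $F_\pi(u_0,z)$ is D-transcendental for every transcendental number $u_0$. Indeed, an equation for it could be chosen with coefficients in $\QQ(u_0)$, and would then hold for $F_\pi(u,z)$. For overlapping patterns our argument does not reach the value $u_0=0$, because the rescaling in Section~\ref{sec:apps} needs $u$ to vary. With $u$ fixed, clusters with longer overlaps may dominate the asymptotics, and we do not know that their growth constants are transcendental.

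\subsection{Conjectures and Further Questions}
We expect that the restriction on $u_0$ is an artifact of the method.

\begin{conjecture}
The proportion of $\pi\in\mathfrak{S}_m$ for which $F_\pi(0,z)$ is D-algebraic tends to $0$ as $m\to\infty$.
\end{conjecture}

For triples that are neither degenerate nor non-resonant, we have excluded linear equations only. If $d$ divides $\alpha$ or $\beta$, then $T$ is rational. If $d$ divides only $\alpha+\beta$, then $T$ is transcendental, but the coefficients $S_{2dk-1}$ vanish. The first such case is $(m,a,b)=(5,2,4)$, which is realized by the non-overlapping pattern $21534$. Settling these cases seems to require information about the endpoint series $U_0$ and $U_1$.

\begin{conjecture}
Let $\pi$ be non-overlapping. Then $F_\pi(0,z)$ is D-algebraic if and only if $\pi$ is degenerate.
\end{conjecture}

\end{document}
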